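\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbf D}
\newcommand{\Sc}{\mathbf S}
\newcommand{\CC}{\mathbf C}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal S}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\fin}{\mathrm{fin}}

\title[Integrable Teichm\"uller spaces of Fuchsian groups]{The $p$-integrable Teichm\"uller space of a Fuchsian group for $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{integrable Teichm\"uller space, Fuchsian group, Bers embedding, barycentric extension, Besov space}
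\subjclass[2020]{30C62, 30F60, 32G15}

\begin{document}

\begin{abstract}
We show that the $p$-integrable Teichm\"uller space $T_p(\Gamma)$ is a contractible complex Banach manifold for every Fuchsian group $\Gamma$ and every $p>0$, and we determine its image under the Bers embedding. For $p\leq 1$, this space does not depend on $p$: each of its points is represented by a quasiconformal map that is conformal off a set of finite hyperbolic area. We also characterize the elements of $T_p(\Gamma)$ by their boundary values.
\end{abstract}

\maketitle

\section{Introduction}

The {\it universal Teichm\"uller space} $T$ parametrizes the boundary values of quasiconformal self-maps of the unit disk $\D$, and it contains the Teichm\"uller space of every Fuchsian group. Our general references are \cite{AIM,Le}.

Let $M(\D)$ be the open unit ball of $L^\infty(\D)$, whose elements are the {\it Beltrami coefficients}. For $\mu\in M(\D)$, we write $f^\mu$ for the quasiconformal self-map of $\D$ that has complex dilatation $\mu$ and fixes $1$, $-1$, $-i$. Two coefficients are {\it Teichm\"uller equivalent} if these maps agree on the unit circle $\Sc$. The classes $[\mu]=\pi(\mu)$ form $T$, and $\pi$ is the {\it Teichm\"uller projection}.

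The group $\Aut(\D)$ of M\"obius transformations of $\D$ acts by $\gamma^*\mu=(\mu\circ\gamma)\overline{\gamma'}/\gamma'$. Let $\Gamma\subset\Aut(\D)$ be any Fuchsian group, possibly with torsion or infinitely generated, and let $M(\Gamma)$ be the set of $\Gamma$-invariant Beltrami coefficients. We fix a Dirichlet fundamental domain $N$. If $|u|$ is a $\Gamma$-invariant function, we put
$$
\|u\|_p=\Big(\int_N|u|^p\,dA\Big)^{1/p},\qquad dA=(1-|z|^2)^{-2}dxdy .
$$

\begin{definition}
For $0<p<\infty$, let $X_p(\Gamma)$ be the space of all $\mu\in L^\infty(\D)$ with $\gamma^*\mu=\mu$ $(\gamma\in\Gamma)$ and $\|\mu\|_p<\infty$. It carries $\|\mu\|_\infty+\|\mu\|_p$, which is a norm for $p\geq1$ and a quasi-norm for $p<1$. Let $M_p(\Gamma)=M(\Gamma)\cap X_p(\Gamma)$. The {\it $p$-integrable Teichm\"uller space} of $\Gamma$ is $T_p(\Gamma)=\pi(M_p(\Gamma))$ with the quotient topology. For the trivial group, we write $T_p$. We also set
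$$
M_\fin(\Gamma)=\{\mu\in M(\Gamma)\mid A(\{z\in N\mid\mu(z)\neq0\})<\infty\}.
$$
\end{definition}

For $p<q$, we have $M_\fin(\Gamma)\subset M_p(\Gamma)\subset M_q(\Gamma)$, and the second inclusion is continuous.

The study of $T_2$ goes back to Cui \cite{Cu}, Takhtajan and Teo \cite{TT}, and Shen \cite{Sh}. The range $p>2$ was treated by Guo \cite{Gu}, Tang \cite{Ta}, and Tang and Shen \cite{TS}. Wei and Matsuzaki \cite[Th.4.1]{WM} gave $T_p$ its complex Banach manifold structure for all $p\geq1$, and described it by a Besov space for $p>1$. The Besov description and the contractibility of $T_1$ were obtained later by Matsuzaki \cite{M2}, building on \cite{MW}.

For a non-trivial group, Yanagishita \cite{Ya} constructed the complex structure of $T_p(\Gamma)$ under two assumptions: $p\geq2$, and the {\it Lehner condition} that the translation lengths of the hyperbolic elements of $\Gamma$ are bounded away from $0$. See also \cite[Sect.4]{M1}.

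For $0<p\leq1$, Alberge and Brakalova \cite{AB} showed that the elements of $T_p$ are continuously differentiable on $\Sc$. We know of no manifold structure or characterization in the literature for $p<1$.

In this paper, we remove the restrictions on both $p$ and $\Gamma$. The Bers embedding identifies $T_p(\Gamma)$ with an explicit contractible domain in a complex Banach space for every $p>0$ and every $\Gamma$ (Theorem \ref{main}). For $p<1$, the model space is that of $p=1$, because
$$
T_p(\Gamma)=T_1(\Gamma)=\pi(M_\fin(\Gamma))
$$
and the topologies of $T_p(\Gamma)$ and $T_1(\Gamma)$ agree. The projection $\pi$ has continuous local right inverses for all $p$. They can be chosen holomorphic for $p\geq1$, and this range is sharp (Proposition \ref{sharp}). Finally, we characterize $T_p(\Gamma)$ by boundary values (Theorem \ref{boundary}) and complete the Besov description of $T_p$ (Corollary \ref{besov}).

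Throughout, $k<1$ is a bound for the Beltrami coefficients under consideration. Unless otherwise stated, constants $C$ depend at most on $k$ and $p$, and never on $\Gamma$. The norms $\|\cdot\|_{L^r}$ refer to Lebesgue measure.

\section{The Bers embedding}

We first recall some facts on the Beltrami equation (see \cite[Chaps.3--5]{AIM}). Let $\mathcal C$ be the Cauchy transform and $\B$ the Beurling transform. The latter is isometric on $L^2(\CC)$ and bounded on $L^r(\CC)$ for $1<r<\infty$, with norm tending to $1$ as $r\to2$. A compactly supported $\lambda$ with $\|\lambda\|_\infty\leq k$ is the complex dilatation of the {\it principal solution} $F=\id+\mathcal C\omega$, where
$$
F_{\bar z}=\omega=\lambda(1+\B\omega),\qquad F_z=1+\B\omega .
$$
This equation gives the first inequality in
\begin{equation}\label{L12}
\|\omega\|_{L^2}\leq\frac{\|\lambda\|_{L^2}}{1-k},\qquad
\|\omega\|_{L^1}\leq\|\lambda\|_{L^1}+\|\lambda\|_{L^2}\|\omega\|_{L^2}\leq\frac{\|\lambda\|_{L^1}}{1-k},
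\end{equation}
and the last one follows from $\|\lambda\|_{L^2}^2\leq k\|\lambda\|_{L^1}$. Solutions normalized at three points form a compact family for each $k$, and so do principal solutions with $\lambda$ supported in $\D$. They depend holomorphically on $\lambda$, and they converge uniformly when the coefficients converge almost everywhere.

Let $\D^*$ be the exterior of $\overline\D$ in $\widehat\CC$ and let $z^*=1/\bar z$. For a holomorphic function $\varphi$ on $\D^*$, we set
$$
\varphi^\sharp(z)=(|z^*|^2-1)^2|\varphi(z^*)|\qquad(z\in\D),
$$
taking the limit at $z=0$. The pull-back $\gamma^*\varphi=(\varphi\circ\gamma)(\gamma')^2$ satisfies $(\gamma^*\varphi)^\sharp=\varphi^\sharp\circ\gamma$. Let $\A_\infty$ be the Banach space defined by the norm $\|\varphi^\sharp\|_\infty$. For $p\geq1$, let $\A_p(\Gamma)$ be the Banach space of $\Gamma$-invariant $\varphi$ with finite norm $\|\varphi^\sharp\|_\infty+\|\varphi^\sharp\|_p$. For the trivial group, the second term dominates the first, and we recover the model space of \cite{WM}.

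For $\mu\in M(\D)$, let $f_\mu$ be the principal solution for $\mu$ extended by $0$, and let $\Phi(\mu)$ be its Schwarzian derivative on $\D^*$. The map $\Phi:M(\D)\to\A_\infty$ is holomorphic, is bounded by $6$, and commutes with every $\gamma^*$. Its fibers are the Teichm\"uller classes. The {\it Bers embedding} $\beta$ is defined by $\beta\circ\pi=\Phi$, and $\beta(T)$ is open in $\A_\infty$ (see \cite{Le}).

Our estimates will be pointwise and M\"obius invariant, which is why no condition on $\Gamma$ is needed. Put $\gamma_z(\zeta)=(\zeta+z)/(1+\bar z\zeta)$ and
$$
\K u(z)=\int_\D(1-|\gamma_z^{-1}(\zeta)|^2)^{3/2}u(\zeta)\,dA(\zeta).
$$
Then $\K(u\circ\gamma)=(\K u)\circ\gamma$ for $\gamma\in\Aut(\D)$, $\K1=2\pi$, and
$\K u(0)=\int_\D u(z)(1-|z|^2)^{-1/2}dxdy$.

\begin{lemma}\label{unfold}
Let $\kappa(z,\zeta)\geq0$ depend only on the hyperbolic distance between $z$ and $\zeta$, and let $m=\int_\D\kappa(0,\zeta)dA(\zeta)$. Every $\Gamma$-invariant function $u\geq0$ satisfies
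$$
\int_N\int_\D\kappa(z,\zeta)u(\zeta)\,dA(\zeta)dA(z)=m\int_Nu\,dA .
$$
In particular, $\|\K u\|_p\leq2\pi\|u\|_p$ for $1\leq p\leq\infty$.
\end{lemma}

\begin{proof}
The left side is $\sum_{\gamma\in\Gamma}\int_N\int_N\kappa(z,\gamma\zeta)u(\zeta)\,dA\,dA$. As $\kappa(z,\gamma\zeta)=\kappa(\gamma^{-1}z,\zeta)$, summing over $\gamma$ and integrating in $z$ gives the right side. For the last claim, apply this to Jensen's inequality $(\K u)^p\leq(2\pi)^{p-1}\K(u^p)$.
\end{proof}

We use the following criterion (see \cite[Th.3.1]{AN} and \cite[Th.14.9]{Ch}).

\begin{proposition}\label{criterion}
A locally bounded map from an open subset of a complex Banach space into a complex Banach space $Y$ is holomorphic if its compositions with a separating family of bounded linear functionals on $Y$ are holomorphic.
\end{proposition}

\begin{lemma}\label{bers}
If $\|\mu\|_\infty\leq k$, then $\Phi(\mu)^\sharp\leq C\K|\mu|$ on $\D$. For $p\geq1$, the map $\Phi:M_p(\Gamma)\to\A_p(\Gamma)$ is holomorphic and satisfies $\|\Phi(\mu)^\sharp\|_p\leq C\|\mu\|_p$.
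\end{lemma}

\begin{proof}
We have $f_\mu(z)=z+c/z+\cdots$ at $\infty$ with $c=\pi^{-1}\int\omega\,dxdy$, and hence $\Phi(\mu)(z)=-6cz^{-4}+\cdots$. By \eqref{L12},
$$
\Phi(\mu)^\sharp(0)=6|c|\leq\frac{6\|\mu\|_{L^1}}{\pi(1-k)}\leq C\K|\mu|(0).
$$
Replacing $\mu$ by $\gamma_z^*\mu$ gives the estimate at $z$. The rest follows from Lemma \ref{unfold} and from Proposition \ref{criterion} applied with point evaluations.
\end{proof}

\begin{remark}
This is an $L^1$ version of the estimate of Astala and Zinsmeister \cite{AZ}. Their estimate involves a quadratic mean of $\mu$, which leads to the condition $p\geq2$ in \cite{Ya}. For the trivial group, the second assertion is \cite[Lem.3.2]{WM}.
\end{remark}

\section{Right translations}

For $\nu\in M(\Gamma)$, the Fuchsian group $\Gamma^\nu=f^\nu\Gamma(f^\nu)^{-1}$ depends only on $[\nu]$. Let $r_\nu(\mu)=\mu\ast\nu^{-1}$ be the complex dilatation of $f^\mu\circ(f^\nu)^{-1}$, and put $\nu^{-1}=r_\nu(0)$. By the chain rule,
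\begin{equation}\label{chain}
r_\nu(\mu)=U_\nu\Big(\frac{\mu-\nu}{1-\bar\nu\mu}\Big),\qquad
U_\nu\lambda=\Big(\lambda\,\frac{\partial f^\nu}{\overline{\partial f^\nu}}\Big)\circ(f^\nu)^{-1}.
\end{equation}
In \cite[Lem.3.1]{WM}, $r_\nu$ is shown to preserve integrability when $f^\nu$ is bi-Lipschitz. We need this for arbitrary integrable $\nu$. Let $J_\nu$ be the Jacobian of $f^\nu$ with respect to $dA$. It may be unbounded, but its excess over a constant is integrable.

\begin{lemma}\label{jacobian}
For $p>0$ and $\nu\in M_p(\Gamma)$ with $\|\nu\|_\infty\leq k$,
$$
\int_N(J_\nu-C)_+\,dA\leq C\|\nu\|_p^p .
$$
\end{lemma}

\begin{proof}
Since $|\nu|^p$ decreases in $p$, we may assume $p\geq2$. Let $F=f_\nu$, $\omega=F_{\bar z}$, and $I=\|\nu\|_{L^p}^p$. Put $\varepsilon=(2\|\B\|_{L^p\to L^p})^{-1}$ and $E=\{|\nu|>\varepsilon\}$. The Lebesgue measure of $E$ satisfies $|E|\leq CI$.

The Neumann series gives a solution of $\omega_1=\nu\chi_{\D\setminus E}(1+\B\omega_1)$ with $\|\omega_1\|_{L^p}^p\leq2^pI$. The remainder $\omega_2=\omega-\omega_1\in L^2$ satisfies
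$\omega_2=\nu\chi_E(1+\B\omega_1)+\nu\B\omega_2$. By the H\"older inequality,
$$
(1-k)^2\|\omega_2\|_{L^2}^2\leq2|E|+2|E|^{1-2/p}\|\B\omega_1\|_{L^p}^2\leq CI .
$$
From $F_z=1+\B\omega_1+\B\omega_2$, we get $|F_z|^2\leq6+3|\B\omega_1|^p+3|\B\omega_2|^2$. Hence $\int_\CC(|F_z|^2-6)_+dxdy\leq CI$.

Let $\Delta=\{|z|\leq1/2\}$. By compactness of the family of principal solutions, the distance between $F(\Delta)$ and $F(\Sc)$ is at least $1/C$. The Schwarz lemma for the conformal map $f^\nu\circ F^{-1}:F(\D)\to\D$ then gives $J_\nu\leq C|F_z|^2$ on $\Delta$. Thus $\int_\Delta(J_\nu-C)_+dA\leq CI$. We apply this to $\gamma_z^*\nu$, whose Jacobian is $J_\nu\circ\gamma_z$, and obtain
$$
\int_{\gamma_z(\Delta)}(J_\nu-C)_+\,dA\leq C\K(|\nu|^p)(z).
$$
It remains to integrate over $z\in N$ and to use Lemma \ref{unfold} on both sides.
\end{proof}

\begin{proposition}\label{translation}
Let $p>0$ and $\nu\in M_p(\Gamma)$. Then $\nu^{-1}\in M_p(\Gamma^\nu)$, and $r_\nu:M_p(\Gamma)\to M_p(\Gamma^\nu)$ is a complex Fr\'echet differentiable homeomorphism with inverse $r_{\nu^{-1}}$. In particular, it is biholomorphic for $p\geq1$. If $\nu\in M_\fin(\Gamma)$, then $r_\nu(M_\fin(\Gamma))=M_\fin(\Gamma^\nu)$.
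\end{proposition}

\begin{proof}
As $f^\nu(N)$ is a fundamental domain for $\Gamma^\nu$, Lemma \ref{jacobian} gives
$$
\|U_\nu\lambda\|_p^p=\int_N|\lambda|^pJ_\nu\,dA\leq C\|\lambda\|_p^p+C\|\nu\|_p^p\|\lambda\|_\infty^p .
$$
So $U_\nu:X_p(\Gamma)\to X_p(\Gamma^\nu)$ is a bounded linear map. When $\mu$ is replaced by $\mu+\lambda$, the function $(\mu-\nu)/(1-\bar\nu\mu)$ changes by a fixed bounded function times $\lambda$, plus a pointwise error $O(|\lambda|^2)$. Therefore $r_\nu$ is a differentiable map into $M_p(\Gamma^\nu)$ by \eqref{chain}. In particular $\nu^{-1}\in M_p(\Gamma^\nu)$, and the same argument applies to $r_{\nu^{-1}}$.

By Lemma \ref{jacobian}, $f^\nu$ sends subsets of $N$ of finite area to sets of finite area. If $\nu\in M_\fin(\Gamma)$, this and \eqref{chain} give $r_\nu(M_\fin(\Gamma))\subset M_\fin(\Gamma^\nu)$. Applying this to $\nu^{-1}$ gives equality.
\end{proof}

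\section{The barycentric extension}

We recall the results of Douady and Earle \cite{DE} that we need. Write $\langle\,\cdot\,\rangle$ for the mean over $x\in\Sc$. For an orientation-preserving homeomorphism $h$ of $\Sc$, the map $a\mapsto\langle\gamma_a^{-1}\circ h\rangle$ has a unique zero $a(h)\in\D$. This zero is non-degenerate and depends continuously on $h$. The {\it barycentric extension} $e(h)(z)=a(h\circ\gamma_z)$ is an orientation-preserving diffeomorphism of $\D$ extending $h$, and $e$ commutes with composition by $\Aut(\D)$ on both sides. If $\|\mu\|_\infty\leq k$, then $e(f^\mu|_\Sc)$ is bi-Lipschitz in the hyperbolic metric with a constant depending only on $k$. Its complex dilatation $\sigma(\mu)$ depends only on $[\mu]$, belongs to $[\mu]$, and satisfies $\sigma(\gamma^*\mu)=\gamma^*\sigma(\mu)$.

\begin{proposition}\label{DE}
For $p\geq1$, $\sigma$ is a real-analytic map of $M_p(\Gamma)$ into itself.
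\end{proposition}

For the proof, we complexify the value $\Sigma(h)$ of the complex dilatation of $e(h)$ at $0$. With $a=a(h)$ and $b=\bar a$, the function $H=H_h$ given by
\begin{equation}\label{center}
H=\frac{h-a}{1-bh}\quad\text{satisfies}\quad\langle H\rangle=\langle1/H\rangle=0 .
\end{equation}
Differentiating the equation that defines $w=e(H)(z)$ at $z=w=0$ gives
$dw-\langle H^2\rangle d\bar w=\langle H/x\rangle dz+\langle xH\rangle d\bar z$. Hence
\begin{equation}\label{Sigma}
\Sigma(h)=\frac{\langle xH\rangle+\langle H^2\rangle\langle x/H\rangle}{\langle H/x\rangle+\langle H^2\rangle\langle1/(xH)\rangle}.
\end{equation}
Now regard \eqref{center} as a holomorphic system for $(a,b)\in\CC^2$, with $h$ in the complex Banach space $C(\Sc)$. Let $\mathcal Q\subset C(\Sc)$ be a compact set of orientation-preserving homeomorphisms of $\Sc$. The solution $(a(h),\overline{a(h)})$ is continuous and non-degenerate along $\mathcal Q$. By the implicit function theorem and its local uniqueness, it extends holomorphically to a neighborhood of $\mathcal Q$. On a smaller neighborhood, \eqref{Sigma} defines a holomorphic function with $|\Sigma|<1$.

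\begin{lemma}\label{nearid}
If $h\in C(\Sc)$ is close enough to $\id$, then
$$
\|H_h-\id\|_{L^1(\Sc)}+|\Sigma(h)|\leq C\|h-\id\|_{L^1(\Sc)} .
$$
If, in addition, $g$ is a M\"obius transformation of $\widehat\CC$ close enough to $\id$, then $H_{g\circ h}$ is a constant multiple of $H_h$, and $\Sigma(g\circ h)=\Sigma(h)$.
\end{lemma}

\begin{proof}
For $h=\id$, the map $(a,b)\mapsto(\langle H\rangle,\langle1/H\rangle)$ is $(-a,-b)$. So it is uniformly bi-Lipschitz near $(0,0)$ for $h$ near $\id$. Comparing its values at the solution and at $(0,0)$, we get
$|a|+|b|\leq C(|\langle h\rangle|+|\langle1/h\rangle|)\leq C\|h-\id\|_{L^1(\Sc)}$.
This gives the bound for $H_h$. The bound for $\Sigma$ follows because $\langle xH\rangle$ and $\langle H^2\rangle$ vanish for $H=\id$, while the denominator of \eqref{Sigma} is close to $1$.

Put $a'=g(a)$ and $1/b'=g(1/b)$. The M\"obius transformations $(g(\zeta)-a')/(1-b'g(\zeta))$ and $(\zeta-a)/(1-b\zeta)$ have the same zero and pole, so their ratio is constant. Thus $(a',b')$ is the solution of \eqref{center} for $g\circ h$. Formula \eqref{Sigma} is unchanged when $H$ is multiplied by a constant.
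\end{proof}

For a Beltrami coefficient $\lambda$ on $\widehat\CC$, set $u_\lambda(z)=|\lambda(z)|+|\lambda(z^*)|$ for $z\in\D$.

\begin{lemma}\label{trace}
There are $c>0$ and $r>2$ depending only on $k$ with the following property. If $\|\lambda\|_\infty\leq k$ and $I=\K u_\lambda(0)\leq c$, then some quasiconformal self-map $w$ of $\widehat\CC$ with complex dilatation $\lambda$ satisfies
$$
\|w-\id\|_{L^1(\Sc)}\leq CI,\qquad\|w-\id\|_{C(\Sc)}\leq CI^{1/r}.
$$
\end{lemma}

\begin{proof}
Let $F=\id+\mathcal C\omega$ be the principal solution for $\lambda_1=\lambda\chi_{\{|z|<2\}}$. On $|z|<2$, the weight $\ell(z)=|1-|z||^{-1/4}\geq1$ satisfies $\int_\Sc|x-z|^{-1}|dx|\leq C\ell(z)$, since this integral grows only logarithmically. Also $\int|\lambda_1|\ell^2dxdy\leq CI$. By \eqref{L12},
$$
\|F-\id\|_{L^1(\Sc)}\leq C\|\ell\omega\|_{L^1}
\leq C\big(\|\ell\lambda_1\|_{L^1}+\|\ell\lambda_1\|_{L^2}\|\omega\|_{L^2}\big)\leq CI .
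$$
Choose $r>2$ with $k\|\B\|_{L^r\to L^r}<1$. Then $|F-\id|\leq C\|\omega\|_{L^r}\leq CI^{1/r}$ on $\CC$. We take $c$ so small that this is at most $1/10$.

Let $w$ have complex dilatation $\lambda$, and define $G$ by $1/w=G(1/F)$. The complex dilatation $\lambda_2$ of $G$ satisfies $|\lambda_2(1/F)|=|\lambda|\chi_{\{|z|>2\}}$, so it is supported in $|\zeta|\leq1/1.9$. We normalize $w$ so that $G$ is principal. Then
$$
\|\lambda_2\|_{L^1}=\int_{|z|>2}|\lambda|\frac{|F'|^2}{|F|^4}dxdy
\leq C\int_{|z|>2}\frac{|\lambda|}{|z|^4}dxdy+C\|\B\omega\|_{L^2}^2\leq CI .
$$
By \eqref{L12}, $\|G_{\bar\zeta}\|_{L^1}\leq CI$, and therefore $|G(\zeta)-\zeta|\leq CI$ for $|\zeta|\geq1/1.1$. For small $c$, this yields $|w-F|\leq CI$ on $\Sc$, and both estimates follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{DE}]
Let $w^\lambda$ be the solution for $\lambda$ that fixes $1$, $-1$, $-i$. For $\mu\in L^\infty(\D)$, let $\hat\mu$ be its extension by $\hat\mu(z)=\overline{\mu(z^*)}z^2/\bar z^2$ on $\D^*$. Then $w^{\hat\mu}=f^\mu$ on $\overline\D$ for $\mu\in M(\D)$. Fix $k$, and take the compact set $\mathcal Q=\{f^\mu|_\Sc\mid\|\mu\|_\infty\leq k\}$.

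Let $W$ be the $\varepsilon$-neighborhood of $\{\hat\mu\mid\|\mu\|_\infty\leq k\}$ in $L^\infty(\widehat\CC)$. It is convex and $\Aut(\D)$-invariant. When $\|\lambda-\hat\mu\|_\infty$ is small, $w^\lambda\circ(w^{\hat\mu})^{-1}$ is normalized and has small dilatation, so it is uniformly close to $\id$. Hence we can fix $\varepsilon=\varepsilon(k)<1-k$ so that $w^\lambda|_\Sc$ lies in the above neighborhood of $\mathcal Q$ for all $\lambda\in W$. Define
$$
\tilde\sigma(\lambda)(z)=\Sigma(w^{\gamma_z^*\lambda}|_\Sc)\qquad(\lambda\in W,\ z\in\D).
$$
This is bounded by $1$, continuous in $z$, and holomorphic in $\lambda$. Since $\gamma_z'(0)>0$, we have $\tilde\sigma(\hat\mu)=\sigma(\mu)$ for $\|\mu\|_\infty\leq k$. We claim that
\begin{equation}\label{DEpoint}
|\tilde\sigma(\lambda)|\leq C\K u_\lambda\qquad(\lambda\in W).
\end{equation}
By invariance it suffices to check this at $0$, and we may assume that $\K u_\lambda(0)$ is small. The map $w$ of Lemma \ref{trace} is then close to $\id$ on $\Sc$. So $w^\lambda=g\circ w$ for a M\"obius transformation $g$ close to $\id$, and Lemma \ref{nearid} gives \eqref{DEpoint}.

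The bounded $\Gamma$-invariant $\lambda$ with $\|u_\lambda\|_p<\infty$ form a complex Banach space $Y$, which is the complexification of the real Banach space $\{\hat\mu\mid\mu\in X_p(\Gamma)\}$. For $\gamma\in\Gamma$, the equation $\gamma^*\tilde\sigma(\lambda)=\tilde\sigma(\lambda)$ holds on an open subset of this real subspace. It therefore holds on $W\cap Y$ by the identity theorem. By \eqref{DEpoint} and Lemma \ref{unfold}, $\tilde\sigma$ is a locally bounded map from $W\cap Y$ into the closed subspace of continuous elements of $X_p(\Gamma)$. It is holomorphic by Proposition \ref{criterion}. As $k$ is arbitrary, $\sigma$ is real-analytic.
\end{proof}

\begin{remark}
For $p\geq2$, the integrability of the barycentric extension was obtained from quadratic estimates in \cite{Cu,Ta,Ya}. The linear estimate \eqref{DEpoint} is what allows $1\leq p<2$.
\end{remark}

\section{The complex structure for all exponents}

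We now state the main result. For $p\geq1$ and the trivial group, it contains \cite[Th.4.1]{WM}.

\begin{theorem}\label{main}
Let $\Gamma$ be any Fuchsian group, $0<p<\infty$, and $q=\max\{p,1\}$.
\begin{enumerate}
\item The Bers embedding is a homeomorphism of $T_p(\Gamma)$ onto $\beta(T)\cap\A_q(\Gamma)$, which is a contractible open subset of $\A_q(\Gamma)$. Thus $T_p(\Gamma)$ is a complex Banach manifold modeled on $\A_q(\Gamma)$.
\item For every $\nu\in M_p(\Gamma)$, the projection $\pi:M_p(\Gamma)\to T_p(\Gamma)$ has a continuous local right inverse sending $[\nu]$ to $\nu$. If $p\geq1$, then $\pi$ is holomorphic, this right inverse can be chosen holomorphic, and $\sigma$ induces a global real-analytic right inverse.
\item If $p\leq1$, then $T_p(\Gamma)=T_1(\Gamma)=\pi(M_\fin(\Gamma))$. More precisely, for $\nu\in M_1(\Gamma)$ and $\varepsilon>0$, the class $[\nu]$ contains $\nu'\in M_\fin(\Gamma)$ with $\|\nu'\|_\infty<\|\nu\|_\infty+\varepsilon$.
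\end{enumerate}
\end{theorem}

\begin{proof}
We use Lemmas \ref{section}, \ref{image} and \ref{concentration}, which are proved below independently of the theorem. The set $\beta(T)\cap\A_q(\Gamma)$ is open because $\beta(T)$ is open in $\A_\infty$.

Suppose first that $p\geq1$. By Lemmas \ref{bers} and \ref{image}, $\Phi$ maps $M_p(\Gamma)$ holomorphically onto this set. Given $\nu\in M_p(\Gamma)$, Lemma \ref{section} provides a holomorphic local right inverse of $\Phi$ sending $\Phi(\nu)$ to $\sigma(\nu)$. By Propositions \ref{translation} and \ref{DE}, $r_\nu^{-1}\circ r_{\sigma(\nu)}$ is a biholomorphic automorphism of $M_p(\Gamma)$. It preserves every Teichm\"uller class and sends $\sigma(\nu)$ to $\nu$. Composing the two maps, we obtain a holomorphic local right inverse $s_\nu$ of $\Phi$ with $s_\nu(\Phi(\nu))=\nu$. Hence $\Phi$ is continuous and open, and $\beta$ is a homeomorphism. The right inverse $[\mu]\mapsto\sigma(\mu)$ is locally $\sigma\circ s_\nu\circ\beta$, so it is real-analytic. The homotopy $([\mu],t)\mapsto[t\sigma(\mu)]$, $0\leq t\leq1$, contracts $T_p(\Gamma)$.

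Next we prove (3). Let $\nu\in M_1(\Gamma)$. Lemma \ref{concentration} gives a right inverse $Q$ of $\Phi$ near $0\in\A_1(\Gamma^\nu)$ with $Q(0)=0$. It takes values in $M_\fin(\Gamma^\nu)$ and is continuous into $M_p(\Gamma^\nu)$ for every $p>0$. The truncations $\nu_n=\nu\chi_{\{|\nu|>1/n\}}$ lie in $M_\fin(\Gamma)$ and converge to $\nu$ in $M_1(\Gamma)$. By Proposition \ref{translation} and Lemma \ref{bers},
$$
\lambda_n=Q(\Phi(r_\nu(\nu_n)))\in M_\fin(\Gamma^\nu)
$$
is defined for large $n$, and $\|\lambda_n\|_\infty\to0$. On $\Sc$ we have $f^{\lambda_n}=f^{\nu_n}\circ(f^\nu)^{-1}$. So the complex dilatation $\nu_n'=r_{\nu_n}^{-1}(\lambda_n^{-1})$ of $(f^{\lambda_n})^{-1}\circ f^{\nu_n}$ belongs to $[\nu]$, and $\limsup\|\nu_n'\|_\infty\leq\|\nu\|_\infty$. Proposition \ref{translation} shows first that $\lambda_n^{-1}\in M_\fin(\Gamma^{\nu_n})$ and then that $\nu_n'\in M_\fin(\Gamma)$. This proves (3).

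Finally, let $p<1$. The map $\Phi:M_p(\Gamma)\to\A_1(\Gamma)$ is continuous, and its image is $\beta(T)\cap\A_1(\Gamma)$ by (3). For $\nu\in M_p(\Gamma)$, take $s_\nu$ for the exponent $1$ and $Q$ as above. By Proposition \ref{translation} for the exponents $1$ and $p$,
$$
r_\nu^{-1}\circ Q\circ\Phi\circ r_\nu\circ s_\nu
$$
is a continuous map from a neighborhood of $\Phi(\nu)$ into $M_p(\Gamma)$. It is a right inverse of $\Phi$ and sends $\Phi(\nu)$ to $\nu$. This gives (2), and (1) follows from the case $p=1$.
\end{proof}

\begin{remark}
In \cite{WM}, convergence $\tau_n\to[\nu]$ is defined by requiring that $\lambda_n=\mu_n\ast\nu_n^{-1}\to0$ in $M_p(\Gamma^\nu)$ for some representatives $\mu_n\in\tau_n$ and $\nu_n\in[\nu]$. This is equivalent to convergence in the quotient topology. Indeed, if it holds, then $r_\nu^{-1}(\lambda_n)\in\tau_n$ tends to $\nu$ by Proposition \ref{translation}. The converse follows from that proposition and Theorem \ref{main}(2).
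\end{remark}

\begin{lemma}\label{section}
There is $\varepsilon(k)>0$ with the following property. Let $p\geq1$ and $\mu\in M_p(\Gamma)$ with $\|\mu\|_\infty\leq k$. Then there is a holomorphic map
$$
s:\{\varphi\in\A_p(\Gamma)\mid\|\varphi^\sharp\|_\infty<\varepsilon(k)\}\to M_p(\Gamma)
$$
with $s(0)=\sigma(\mu)$ and $\Phi(s(\varphi))=\Phi(\mu)+\varphi$.
\end{lemma}

\begin{proof}
We use the section of Earle and Nag \cite[Sect.6]{EN}, as is done in \cite[Sect.3]{M1} and \cite[Lem.4.3]{WM}. Their result is as follows. Let $\nu=\sigma(\mu)$ and let $j(\zeta)=f_\nu(f_\nu^{-1}(\zeta)^*)$ on $f_\nu(\D)$. For $\varphi\in\A_\infty$, define $\psi$ on $f_\nu(\D^*)$ by $(\psi\circ f_\nu)(f_\nu')^2=\varphi$. Then
\begin{equation}\label{EN}
|\psi(j)||\zeta-j|^2(|j_\zeta|+|j_{\bar\zeta}|)\leq C\varphi^\sharp(z)\qquad(\zeta=f_\nu(z)).
\end{equation}
Moreover, if $\|\varphi^\sharp\|_\infty$ is less than a constant $\varepsilon(k)$, then a quasiconformal map $g$ that is conformal on $f_\nu(\D^*)$ and has complex dilatation
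$$
\frac{\psi(j)(\zeta-j)^2j_{\bar\zeta}}{2+\psi(j)(\zeta-j)^2j_\zeta}
$$
on $f_\nu(\D)$ has Schwarzian derivative $\psi$.

Let $s(\varphi)$ be the complex dilatation of $g\circ f_\nu$. Then $\Phi(s(\varphi))=\Phi(\mu)+\varphi$, and $s$ is holomorphic into $L^\infty(\D)$. Taking $\varepsilon(k)\leq1/(2C)$, we get $|s(\varphi)-\nu|\leq C\varphi^\sharp$ from \eqref{EN}. The reflection $j$ commutes with each M\"obius transformation $\gamma\in f_\nu\Gamma f_\nu^{-1}$, and $(\gamma\zeta-\gamma j)^2=\gamma'(\zeta)\gamma'(j)(\zeta-j)^2$. Hence $s(\varphi)$ is $\Gamma$-invariant if $\varphi$ is. Since $\nu\in M_p(\Gamma)$ by Proposition \ref{DE}, $s$ is a locally bounded map into $M_p(\Gamma)$. It is holomorphic by Proposition \ref{criterion}.
\end{proof}

The point of this lemma for the next one is that $\|\varphi^\sharp\|_p$ need not be small.

\begin{lemma}\label{image}
For $p\geq1$, every $\varphi\in\beta(T)\cap\A_p(\Gamma)$ belongs to $\Phi(M_p(\Gamma))$.
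\end{lemma}

\begin{proof}
Choose $\mu\in M(\D)$ with $\Phi(\mu)=\varphi$ and $\sigma(\mu)=\mu$. For $\gamma\in\Gamma$ we have $[\gamma^*\mu]=[\mu]$, and so $\gamma^*\mu=\sigma(\gamma^*\mu)=\mu$. Put $k=\|\mu\|_\infty$, and fix $\eta>0$ with $6\eta/(1-k)<\varepsilon(k)$.

We claim that there is $\delta>0$ such that, for all $\lambda\in M(\D)$ with $\|\lambda\|_\infty\leq k$,
$$
|\sigma(\lambda)(0)|\geq\eta\quad\Longrightarrow\quad\K(\Phi(\lambda)^\sharp)(0)\geq\delta .
$$
Otherwise, there are such $\lambda_n$ with $|\sigma(\lambda_n)(0)|\geq\eta$ and $\K(\Phi(\lambda_n)^\sharp)(0)\to0$. Passing to a subsequence, we may assume that $f^{\lambda_n}\to f$ and $f_{\lambda_n}\to F$ uniformly. By Fatou's lemma, the Schwarzian derivative of $F$ vanishes on $\D^*$, so $F=\id$ there. The map $F\circ f^{-1}$ is a limit of conformal maps and sends $\D$ onto $\D$. Thus $f|_\Sc$ is a normalized M\"obius transformation, that is, the identity. Then $\sigma(\lambda_n)(0)=\Sigma(f^{\lambda_n}|_\Sc)\to0$, a contradiction.

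Applying the claim to $\gamma_z^*\mu$, we find that $E=\{|\mu|\geq\eta\}$ is contained in $\{\K\varphi^\sharp\geq\delta\}$. By Lemma \ref{unfold} and Chebyshev's inequality, $A(E\cap N)<\infty$. Hence $\mu_1=\mu\chi_E\in M_p(\Gamma)$, and $\varphi_1=\varphi-\Phi(\mu_1)\in\A_p(\Gamma)$ by Lemma \ref{bers}. Since $\|\mu-\mu_1\|_\infty\leq\eta$, the Cauchy estimate for $\Phi$ gives $\|\varphi_1^\sharp\|_\infty\leq6\eta/(1-k)<\varepsilon(k)$. Lemma \ref{section} for $\mu_1$ now yields $\varphi=\Phi(s(\varphi_1))$ with $s(\varphi_1)\in M_p(\Gamma)$.
\end{proof}

\begin{remark}
The idea of separating a part of small dilatation and treating it by the Earle--Nag section comes from \cite[Sects.3, 4]{M1}; see also \cite{EMS} for the use of the barycentric extension. There the other part has compact support. For a general $\Gamma$, finite area takes the place of compactness.
\end{remark}

\section{Beltrami coefficients supported on sets of finite area}

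It remains to construct the map $Q$. We trade size for area: a smooth coefficient of size $d$ on a disk is replaced by an equivalent one of size $d/t$ on an annulus of relative width $t$.

\begin{lemma}\label{disk}
There are absolute constants $c_0,C_0>0$ with the following property. To $\lambda\in C^1(\overline\D)$ and $0<t\leq1$ with $\|\lambda\|_{C^1}\leq c_0t$, one can assign $P(\lambda,t)\in M(\D)$ that is Teichm\"uller equivalent to $\lambda$, vanishes on $|z|<1-t$, and satisfies
$$
\|P(\lambda,t)\|_\infty\leq C_0\|\lambda\|_{C^1}/t\leq1/2 .
$$
For each $t_0>0$, $P$ is uniformly continuous into $L^\infty(\D)$ on the set of such pairs with $t\geq t_0$.
\end{lemma}

\begin{proof}
Let $Z$ be the Banach space of $\frac12$-H\"older functions on $\CC$ supported in $|z|\leq2$. We extend $\lambda$ by a fixed bounded linear operator $C^1(\overline\D)\to Z$. The Beurling transform is bounded from $Z$ to the space of bounded $\frac12$-H\"older functions (see \cite[Sect.4.7]{AIM}). For small $c_0$, the Neumann series for $\omega=\lambda(1+\B\omega)$ therefore converges in $Z$ and is Lipschitz in $\lambda$. So the principal solution $F=\id+v_\lambda$ satisfies
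$$
v_0=0,\qquad\|v_\lambda-v_{\lambda'}\|_{C^1(\overline\D)}\leq C\|\lambda-\lambda'\|_{C^1}.
$$

Fix a smooth function $\theta$ on $\mathbf R$ that is $1$ on $(-\infty,0]$ and $0$ on $[1/2,\infty)$. Put
$$
G(z)=z+\theta\Big(\frac{1-|z|}{t}\Big)v_\lambda(z)\qquad(z\in\overline\D).
$$
Then $\|G-\id\|_{C^1}\leq C\|\lambda\|_{C^1}/t\leq Cc_0$. For small $c_0$, $G$ is an orientation-preserving bi-Lipschitz embedding of the convex set $\overline\D$. It agrees with $F$ on $\Sc$, so $F^{-1}\circ G$ is a quasiconformal self-map of $\D$ that is the identity on $\Sc$. Hence $P(\lambda,t)=G_{\bar z}/G_z$ is equivalent to $\lambda$. The other properties are immediate from the formula for $G$.
\end{proof}

\begin{lemma}\label{concentration}
For every Fuchsian group $\Gamma$, there are a neighborhood $V$ of $0$ in $\A_1(\Gamma)$ and a map $Q:V\to M_\fin(\Gamma)$ such that $\Phi\circ Q=\id$, $Q(0)=0$, and $Q$ is continuous into $M_p(\Gamma)$ for every $p>0$.
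\end{lemma}

\begin{proof}
Let $V$ be a small ball about $0$. For $\varphi\in V$, the function $\phi(z)=\bar z^{-4}\varphi(z^*)$ is antiholomorphic on $\D$, and $|\phi|\,dxdy=\varphi^\sharp dA$. The Ahlfors--Weill coefficient
\begin{equation}\label{AW}
\mu=\alpha(\varphi)=-\tfrac12(1-|z|^2)^2\phi
\end{equation}
belongs to $M_1(\Gamma)$ and satisfies $\Phi(\mu)=\varphi$ (see \cite[Th.II.5.1]{Le}).

By the Vitali covering theorem, we can fix disjoint closed disks $B_j=\{|z-z_j|\leq\rho_j\}$ in the interior of $N$, with $\rho_j\leq(1-|z_j|)/10$, that cover almost all of $N$. Put
$$
a_j=A(B_j),\qquad\lambda_j(\zeta)=\mu(z_j+\rho_j\zeta),\qquad d_j=\|\lambda_j\|_{C^1(\overline\D)}.
$$
Each $\lambda_j$ is linear in $\varphi$. The Cauchy estimates on $B_j'=\{|z-z_j|\leq(1-|z_j|)/2\}$ give
$d_j\leq C\int_{B_j'}|\phi|\,dxdy\leq C\K\varphi^\sharp(z)$ for every $z\in B_j$. By Lemma \ref{unfold},
\begin{equation}\label{dj}
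\sup_jd_j\leq C\|\varphi^\sharp\|_\infty,\qquad\sum_ja_jd_j\leq C\|\varphi^\sharp\|_1 .
\end{equation}

We choose the widths by setting
$$
m(x)=\sum_ia_i\min\{d_i,x\},\qquad k_j=d_j+\sqrt{m(d_j)},\qquad t_j=d_j/k_j\leq1,
$$
with $t_j=0$ if $d_j=0$. By \eqref{dj}, all $k_j$ are at most $c_0$ if $V$ is small. Define
$$
Q(\varphi)(z_j+\rho_j\zeta)=P(\lambda_j,t_j)(\zeta)\qquad(\zeta\in\D),
$$
which is understood to be $0$ if $d_j=0$, and extend it $\Gamma$-invariantly. Then $|Q(\varphi)|\leq C_0k_j$ on $B_j$, and $Q(0)=0$.

We check that $\Phi(Q(\varphi))=\varphi$. Replacing $\mu$ by $Q(\varphi)$ on one disk $\gamma(B_j)$ amounts to precomposing $f^\mu$ with a quasiconformal map that is the identity off this disk. So a replacement on finitely many such disks does not change the Teichm\"uller class. As these finite families exhaust all the disks, the resulting coefficients are bounded by $1/2$ and converge to $Q(\varphi)$ almost everywhere. The normalized solutions converge uniformly on $\overline\D$, and hence $[Q(\varphi)]=[\mu]$.

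Next we estimate the area of the support. Take finitely many indices with $d_j>0$, and relabel them so that $d_1\leq\dots\leq d_n$. The partial sums $S_j=\sum_{i\leq j}a_id_i$ satisfy $S_j\leq m(d_j)$. As in the Abel--Dini theorem on series,
$$
\sum_{j=1}^na_jt_j\leq\sum_{j=1}^n\frac{S_j-S_{j-1}}{\sqrt{S_j}}\leq2\sqrt{S_n}.
$$
The hyperbolic density varies by a bounded factor on each $B_j$. Therefore
\begin{equation}\label{area}
A(\{z\in N\mid Q(\varphi)(z)\neq0\})\leq C\sum_ja_jt_j\leq C\|\varphi^\sharp\|_1^{1/2}.
\end{equation}

Finally, let $\varphi_n\to\varphi$ in $V$, and mark the quantities for $\varphi_n$ by a superscript $n$. By \eqref{dj} for $\varphi_n-\varphi$, we have $\sup_j\|\lambda_j^n-\lambda_j\|_{C^1}\to0$ and $\sum_ja_j|d_j^n-d_j|\to0$. Hence $m^n\to m$ uniformly. The function $m$ is continuous, bounded and non-decreasing, with $m(0)=0$. It is thus uniformly continuous, and $k_j^n\to k_j$ uniformly in $j$.

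Fix $\eta>0$. On all disks with $k_j\leq\eta$, we have $|Q(\varphi_n)-Q(\varphi)|\leq3C_0\eta$ for large $n$. For the other indices, $d_j$ is bounded away from $0$, because $x+\sqrt{m(x)}\to0$ as $x\to0$. So these $t_j$ are bounded away from $0$, and $t_j^n\to t_j$ uniformly. By Lemma \ref{disk}, $Q(\varphi_n)\to Q(\varphi)$ uniformly on the union of these disks. It follows that $\|Q(\varphi_n)-Q(\varphi)\|_\infty\to0$. By \eqref{area},
$$
\|Q(\varphi_n)-Q(\varphi)\|_p^p\leq C\|Q(\varphi_n)-Q(\varphi)\|_\infty^p\to0
$$
for every $p>0$.
\end{proof}

For $p<1$, the continuous right inverses in Theorem \ref{main} cannot in general be replaced by holomorphic ones.

\begin{proposition}\label{sharp}
Let $\Gamma$ be trivial and $0<p<1$. No local right inverse of $\Phi:M_p(\Gamma)\to\A_1(\Gamma)$ is Fr\'echet differentiable at any point.
\end{proposition}

\begin{proof}
Suppose that a local right inverse $s$ is differentiable at $\psi$, and let $\nu=s(\psi)$. With $\alpha$ as in \eqref{AW}, the map $s_0=r_\nu\circ s\circ\Phi\circ r_\nu^{-1}\circ\alpha$ is a right inverse near $0$ with $s_0(0)=0$. By Proposition \ref{translation} and Lemma \ref{bers}, it has a derivative $L:\A_1(\Gamma)\to X_p(\Gamma)$ at $0$. In this proof, constants may depend on $L$. Applying Lemma \ref{bers} to $s_0(t\varphi)$ and letting $t\to0$, we get $\|\varphi^\sharp\|_1\leq C\|L\varphi\|_1$.

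Fix $\varphi_0$ with $\|\varphi_0^\sharp\|_1=1$, and a compact set carrying at least $3/4$ of this integral. For each $n$, choose M\"obius translates $\varphi_1,\dots,\varphi_n$ of $\varphi_0$ whose corresponding compact sets are disjoint. For all signs, $\varphi=\sum\pm\varphi_i$ satisfies $\|\varphi^\sharp\|_1\geq n/2$ and $\|L\varphi\|_p\leq Cn$. By averaging, the signs can be chosen so that $\|L\varphi\|_2^2\leq\sum\|L\varphi_i\|_2^2\leq Cn$. With $\vartheta=p/(2-p)<1$, the H\"older inequality gives
$$
n/2\leq C\|L\varphi\|_1\leq C\|L\varphi\|_p^\vartheta\|L\varphi\|_2^{1-\vartheta}\leq Cn^{(1+\vartheta)/2}.
$$
This is impossible for large $n$.
\end{proof}

\section{Characterization by boundary values}

For a general $\Gamma$, the elements of $T_p(\Gamma)$ need not be absolutely continuous on $\Sc$, as the case of a cocompact group shows. We therefore measure a homeomorphism $h$ of $\Sc$ by its deviation from M\"obius transformations as seen from $z\in\D$:
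$$
D_h(z)=\inf_{g\in\Aut(\D)}\|g\circ h\circ\gamma_z-\id\|_{L^1(\Sc)}.
$$
The infimum is unchanged if $\gamma_z$ is precomposed with a rotation. Hence $D_{h\circ\gamma}=D_h\circ\gamma$ for $\gamma\in\Aut(\D)$. In particular, $D_h$ is $\Gamma$-invariant when $h=f^\mu|_\Sc$ with $\mu\in M(\Gamma)$.

\begin{theorem}\label{boundary}
Let $\Gamma$ be any Fuchsian group, $p>0$, and $q=\max\{p,1\}$. For $\mu\in M(\Gamma)$ and $h=f^\mu|_\Sc$, the class $[\mu]$ belongs to $T_p(\Gamma)$ if and only if $\|D_h\|_q<\infty$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}(3), we may assume that $p=q$. By Lemma \ref{unfold}, it suffices to prove that
$$
C^{-1}|\sigma(\mu)|\leq D_h\leq C\K|\mu|
$$
for every $\mu\in M(\D)$ with $\|\mu\|_\infty\leq k$. By invariance, we only need to do so at $0$.

For the first inequality, we may assume that $D_h(0)$ is small. An orientation-preserving homeomorphism of $\Sc$ that is close to $\id$ in $L^1$ is uniformly close to it, by monotonicity. So Lemma \ref{nearid} gives $|\sigma(\mu)(0)|=|\Sigma(g\circ h)|\leq C\|g\circ h-\id\|_{L^1(\Sc)}$ for every $g$ that nearly attains the infimum.

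For the second, we may assume that $I=\K|\mu|(0)$ is small, since $D_h\leq4\pi$. Take $w$ from Lemma \ref{trace} for $\lambda=\hat\mu$. It differs from $h$ on $\Sc$ by a M\"obius transformation close to $\id$. By Lemma \ref{nearid}, $\|cH_h-\id\|_{L^1(\Sc)}\leq CI$ for some constant $c$. As $H_h=\gamma_{a(h)}^{-1}\circ h$ has modulus $1$, it follows that $||c|-1|\leq CI$. The choice $g=(c/|c|)\gamma_{a(h)}^{-1}$ now shows that $D_h(0)\leq CI$.
\end{proof}

\begin{remark}
For the trivial group and $p>1$, Martin and Yao \cite{MY} gave a different derivative-free characterization, by the quasisymmetry quotient. They attribute the case $p=2$ essentially to Bishop.
\end{remark}

For the trivial group, we pass to the upper half-plane by the Cayley transformation. Let $\widehat B_1(\mathbf R)$ be the space of all $u\in{\rm BMO}(\mathbf R)$ with
$$
\int_{\mathbf R}\int_{\mathbf R}\frac{|u(x+2t)-2u(x+t)+u(x)|}{t^2}\,dxdt<\infty .
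$$
Matsuzaki \cite[Th.1.1]{M2} proved that a quasisymmetric homeomorphism $h$ of $\mathbf R$ represents a point of $T_1$ exactly when it is locally absolutely continuous and $\log h'\in\widehat B_1(\mathbf R)$. Together with Theorem \ref{main}(3), this settles the exponents not covered by \cite{WM,M2}.

\begin{corollary}\label{besov}
Let $0<p<1$. For a quasisymmetric homeomorphism $h$ of $\mathbf R$, the following are equivalent:
{\rm(i)} $h$ represents a point of $T_p$;
{\rm(ii)} $h$ has a quasiconformal extension to the upper half-plane whose complex dilatation vanishes off a set of finite hyperbolic area;
{\rm(iii)} $h$ is locally absolutely continuous and $\log h'\in\widehat B_1(\mathbf R)$.
\end{corollary}

\end{document}
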